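# Local identifiability of meta-elliptical copula generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A meta-elliptical copula has two parameters, a correlation matrix and a generator $g$. Derumigny and Fermanian gave regularity conditions under which the copula determines $g$ up to scale. We show that an arbitrarily small piece of the copula is enough, without any regularity condition. In every dimension $d\ge2$, if the centre of the unit cube belongs to the support, the values of the copula near the centre determine the correlation matrix and the whole generator. This is a case of a theorem about general points of the support, which identifies the part of the generator lying beyond the point, except possibly for Gaussian tails. Counterexamples show that its hypotheses cannot be dropped.

## 1. Introduction

Let $d\ge 2$ and let $\Sigma=A^\top A$ be a positive definite correlation matrix. A centred elliptical vector has the form $\mathbf X=RA^\top\mathbf V$, where $\mathbf V$ is uniform on the unit sphere and $R>0$ is independent of $\mathbf V$ (see [3]). Its generator is the measure $g$ on $(0,\infty)$ defined by
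$$\mathbb P(R^2\in dt)=\frac{\pi^{d/2}}{\Gamma(d/2)}\,t^{d/2-1}g(dt).\tag{1}$$
It is finite on every half-line $(t,\infty)$, $t>0$. Set $P=\Sigma^{-1}$ and $q(\mathbf x)=\mathbf x^\top P\mathbf x$. When $g$ is a function, $\mathbf X$ has the density $|\Sigma|^{-1/2}g(q(\mathbf x))$. In this paper the law of $R$ is arbitrary: it may have atoms, gaps and no moments.

The components of $\mathbf X$ share a continuous cdf $F$, which is strictly increasing on $\{0<F<1\}$. The copula of $\mathbf X$ is called meta-elliptical [5] and is denoted by $\mathcal{ME}_d(\Sigma,g)$. It does not change when $R$ is multiplied by a constant, so $g$ can at best be identified up to scale.

Abdous et al. [1] obtained such a result in the Gaussian case. The closest earlier work is that of Derumigny and Fermanian [4]. Their Proposition 3 identifies $g$ when $\Sigma\ne I_d$, among generators that are positive at zero and positive and differentiable inside their support, which must be an interval. It also needs a Lipschitz condition on logarithmic derivatives of the copula density. For $\Sigma=I_d$, their Proposition 4 prescribes the behaviour of $g'/g$ at infinity. Both proofs solve a differential equation along a segment that crosses the whole cube. The later works [7, 9] deal with the estimation of generators.

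We ask how much of the copula is really needed. The answer is that a neighbourhood of one point can determine everything, including the tails. To see why, take $d=2$. The marginal density is
$$f(x)=\int_{(x^2,\infty)}(t-x^2)^{-1/2}g(dt).$$
If $f$ and $g$ are both known near zero, then so is the contribution to this integral of the rest of $g$. That contribution is analytic, and it determines the rest of $g$. This property of fractional integrals goes back to Riesz [8] and is used in interior tomography [6].

A copula, however, reveals neither $f$ nor $g$. The main task is to prove that the map between the margins of two competing models is linear. Local equality of densities does not imply this. For instance, applying $t\mapsto t/\sqrt{1+t^2}$ to both coordinates sends the Cauchy measure $(2+x^2+y^2)^{-3/2}dx\,dy$ to $(2-u^2-v^2)^{-3/2}du\,dv$, which is again rotation invariant near the origin. We classify the nonlinear maps that can arise and then eliminate them, apart from one family with Gaussian tails.

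Section 2 contains the identifiability results, and Section 3 shows their limits. Facts about Abel integrals are recalled in Appendix A. The classification is carried out in Appendix B.

## 2. Local identifiability of meta-elliptical copulas

Consider $C=\mathcal{ME}_d(\Sigma,g)$ and $\tilde C=\mathcal{ME}_d(\tilde\Sigma,\tilde g)$. A tilde marks every object of the second model. Fix $\mathbf p\in(0,1)^d$ and set
$$\mathbf x^*=\big(F^{-1}(p_1),\dots,F^{-1}(p_d)\big),\qquad s=q(\mathbf x^*),$$
with $\tilde{\mathbf x}^*$ and $\tilde s$ defined likewise. Let $S\subset[0,\infty)$ be the support of the law of $R^2$.

**Condition 1.** The number $s$ belongs to $S$. If it is the maximum of $S$, it is not isolated in $S$.

When $g$ is a function, this only says that $\mathbf p$ is in the support of $C$. Nothing is assumed about $\tilde g$. We call a generator *exponential* on an interval if it equals $ce^{-\lambda t}$ there, for some $c,\lambda>0$.

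**Theorem 1.** *Assume Condition 1. Suppose that $C=\tilde C$ near $\mathbf p$ and, if $d\ge3$, also near $\mathbf 1-\mathbf p$. Then $\Sigma=\tilde\Sigma$, and at least one of the following holds.*

*(i) There is $a>0$ such that $\tilde{\mathbf x}^*=a\mathbf x^*$ and $\mathbb P(\tilde R>ar)=\mathbb P(R>r)$ for every $r\ge\sqrt s$.*

*(ii) The generators $g$ and $\tilde g$ are exponential on $(s,\infty)$ and $(\tilde s,\infty)$ respectively, and some row of $\Sigma$ is zero off the diagonal.*

In case (i), $\tilde g=g$ on $(s,\infty)$ once $\tilde R$ is rescaled. The constant $a$ is determined by any nonzero tail of $R$. Indeed, suppose that $\mathbb P(\tilde R>ar)=\mathbb P(\tilde R>a'r)$ for all $r\ge r_0>0$, with $a\ne a'$. Iterating this identity shows that both sides vanish.

**Corollary 2.** *We have $\Sigma=\tilde\Sigma$ and $\tilde R\overset{d}{=}aR$ for some $a>0$ in each of the following situations.*

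*(a) The centre $(1/2,\dots,1/2)$ is in the support of $C$, and $C=\tilde C$ on some neighbourhood of it.*

*(b) $C=\tilde C$ everywhere.*

All generators covered by Propositions 3 and 4 of [4] fall under (a). The corollary also covers the two identifiability questions left open there, about $\Sigma=I_d$ and about $g(0)=0$.

**Example 1.** A copula with a Kotz generator $ct^Ne^{-\lambda t^\beta}$, where $N>-d/2$ and $\lambda,\beta>0$, is determined among all meta-elliptical copulas by its values near the centre. This holds for every $\Sigma$.

**Example 2.** Suppose that a bivariate meta-elliptical copula agrees with a Student copula on some nonempty open set. Then it has the same correlation and, after rescaling, the same generator on a half-line. In particular, it has the same tail dependence coefficient.

We now prepare the proof. Let $\mu$ be the law of $\mathbf X$, let $\xi_j=(P\mathbf x)_j$, and let $q_j=q-\xi_j^2/P_{jj}$ be the minimum of $q$ over $x_j$. On each half-space $\{\pm\xi_j>0\}$, use $t=q(\mathbf x)$ and $\mathbf x_{-j}=(x_k)_{k\ne j}$ as coordinates. Then
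$$\mu(d\mathbf x)=\frac{g(dt)\,d\mathbf x_{-j}}{2|\Sigma|^{1/2}|\xi_j|},\qquad |\xi_j|=\sqrt{P_{jj}(t-q_j)}.\tag{2}$$

Since $\mathbf X\overset d=-\mathbf X$, the survival function of $C$ at $\mathbf p$ is $C(\mathbf 1-\mathbf p)$. For $d=2$ it also equals $1-p_1-p_2+C(\mathbf p)$. Let $T=\tilde F^{-1}\circ F$, an odd increasing homeomorphism, and write $\mathbf T\mathbf x=(T(x_1),\dots,T(x_d))$. Under the hypothesis of Theorem 1, on an open box $\Omega$ around $\mathbf x^*$,
$$\mathbb P(\mathbf X\le\mathbf x)=\mathbb P(\tilde{\mathbf X}\le\mathbf T\mathbf x),\qquad \mathbb P(\mathbf X>\mathbf x)=\mathbb P(\tilde{\mathbf X}>\mathbf T\mathbf x).\tag{3}$$
In particular, $\mathbf T$ sends $\mu|_\Omega$ to $\tilde\mu|_{\mathbf T\Omega}$.

Call $\mathbf x\in\Omega\cap\operatorname{supp}\mu$ *regular* if all $\xi_j(\mathbf x)$ and $\tilde\xi_j(\mathbf T\mathbf x)$ are nonzero. Hyperplanes are null for both laws, so $\mu$-almost every point of $\Omega$ is regular.

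**Proposition 3.** *Near a regular point, $\mathbf T$ is a $C^4$ diffeomorphism. Moreover, for every $j$, we have $\xi_j(\mathbf x)\tilde\xi_j(\mathbf T\mathbf x)>0$ and*
$$\phi_j(\mathbf x)=\tilde\phi_j(\mathbf T\mathbf x)\prod_{k\ne j}T'(x_k),\qquad \phi_j(\mathbf x):=\frac1{2\sqrt{P_{jj}|\Sigma|}}\int_{(q(\mathbf x),\infty)}\frac{g(dt)}{\sqrt{t-q_j}}.\tag{4}$$

**Proof of Proposition 3.** We gain smoothness by integration, a classical device for functional equations [2]. Let $\mathbf x^0$ be regular. Assume that $\mathbf T$ and its inverse are $C^k$ near $\mathbf x^0$ and $\mathbf T\mathbf x^0$, which is true for $k=0$.

Fix $i$, and let $\chi(\mathbf x_{-i})\ge0$ be smooth, with small support and positive at $\mathbf x^0_{-i}$. By (2) with some $j\ne i$, the $i$-th margin of $\chi\mu$ has a smooth density $m$ near $x_i^0$. This density is positive because $q(\mathbf x^0)\in\operatorname{supp}g$. In the same way, the $i$-th margin of $(\chi\circ\mathbf T^{-1})\tilde\mu$ has a positive $C^k$ density $\tilde m$ near $T(x_i^0)$. Since
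$$\int_{x_i^0}^{x_i}m=\int_{T(x_i^0)}^{T(x_i)}\tilde m,$$
the map $T$ is $C^{k+1}$ near $x_i^0$, with $T'>0$. Induction gives the first claim.

Let $B$ be a small box around $\mathbf x^0$. Let $B^+$ and $B^-$ be the half-infinite boxes that extend $B$ upwards and downwards in direction $j$. The reflection $x_j\mapsto x_j-2\xi_j/P_{jj}$ preserves $\mu$. If $\xi_j>0$ on $B$, it sends $B\cup B^+$ into $B^-$, so $\mu(B^-)>\mu(B^+)$. If $\xi_j<0$, the inequality is reversed. By (3), these two masses are the same in the second model. Hence $\xi_j$ and $\tilde\xi_j$ have the same sign, say $\epsilon$.

For fixed $x_j$, formula (2) shows that $\phi_j$ is the local density of $\mathbb P(\mathbf X_{-j}\in\cdot\,,\ \epsilon(X_j-x_j)>0)$. So (3) gives (4) for almost every $\mathbf x_{-j}$. By continuity, (4) holds whenever $q(\mathbf x)$ and $\tilde q(\mathbf T\mathbf x)$ are not atoms of $g$ and $\tilde g$. This excludes countably many points on each line in direction $j$. Both sides of (4) are right-continuous in $\epsilon x_j$, so (4) holds at those points too. ∎

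Next we restrict (4) to a coordinate plane through a regular point, freezing all coordinates except $x_i$ and $x_j$. Let $q_{\min}$ be the minimum of $q$ on this plane. For suitable increasing affine functions $x,y$ of $x_i,x_j$, and $u,v$ of $T(x_i),T(x_j)$, we have $q=q_{\min}+Q$ and $\tilde q=\tilde q_{\min}+\tilde Q$, where
$$Q=\frac{x^2+y^2-2\rho xy}{1-\rho^2},\qquad \tilde Q=\frac{u^2+v^2-2\sigma uv}{1-\sigma^2},\qquad |\rho|,|\sigma|<1.$$
For $d=2$, these affine functions are the identity.

Let $G$ be $g$ shifted by $q_{\min}$, and let $\tilde G$ be a constant multiple of $\tilde g$ shifted by $\tilde q_{\min}$. Then (4) becomes
$$\int_{(Q,\infty)}\frac{G(dt)}{\sqrt{t-x^2}}=u'(x)\int_{(\tilde Q,\infty)}\frac{\tilde G(dt)}{\sqrt{t-u^2}},\qquad \int_{(Q,\infty)}\frac{G(dt)}{\sqrt{t-y^2}}=v'(y)\int_{(\tilde Q,\infty)}\frac{\tilde G(dt)}{\sqrt{t-v^2}}.\tag{5}$$
The same multiple works in both equations, because the slopes of $x$ and $y$ are $\sqrt{(1-\rho^2)P_{ii}}$ and $\sqrt{(1-\rho^2)P_{jj}}$.

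The system (5) holds near a base point $(x_0,y_0)$, at which $Q=t_0\in\operatorname{supp}G$ and $\tilde Q=\tilde t_0\in\operatorname{supp}\tilde G$. The functions $u(x)$ and $v(y)$ are $C^4$ with positive derivatives. Also $Q_x\tilde Q_u>0$ and $Q_y\tilde Q_v>0$, where subscripts denote partial derivatives. The analysis of (5) depends on the Jacobian
$$J=Q_x\tilde Q_vv'-Q_y\tilde Q_uu'.$$

**Proposition 4.** *Suppose that $G((t_0,\infty))>0$, and that $J=0$ at all points near $(x_0,y_0)$ where $Q\in\operatorname{supp}G$. Then $u$ is linear near $x_0$.*

**Proof of Proposition 4.** Use $x$ and $t=Q$ as coordinates on a small rectangle, and write $\tilde Q=h(x,t)$. The function $h$ increases in $t$, and it does not depend on $x$ when $t\in\operatorname{supp}G$. Taking increments in $t$ in (5) gives
$$G(dt)=\kappa(x,t)\,\gamma_x(dt),\qquad \kappa=u'\sqrt{\frac{t-x^2}{h-u^2}},\qquad \gamma_x(E)=\tilde G(h(x,E)).$$
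Thus $\gamma_x$ is carried by $\operatorname{supp}G$, and so it does not depend on $x$. Therefore $\kappa(x,t)=\kappa(x_0,t)$ for $G$-almost every $t$. By continuity, $\kappa(x,t_0)$ is a constant $\kappa>0$.

Write $x=\sqrt{t_0}\cos\theta$ and $u=\sqrt{\tilde t_0}\cos\tilde\theta$, with both angles in $(0,\pi)$. Then $\tilde\theta=\kappa\theta+b$ for some $b$. On the curve $Q=t_0$, the first equation of (5) reads
$$\Lambda(\theta)=\kappa\tilde\Lambda(\kappa\theta+b),\qquad \Lambda(\theta):=\int_{(t_0,\infty)}\frac{\sqrt{t_0}\,\sin\theta}{\sqrt{t-t_0\cos^2\theta}}\,G(dt).$$
The function $\Lambda$ is analytic and positive on $(0,\pi)$. It tends to zero at both ends, by dominated convergence. The same is true of $\tilde\Lambda$, which is not identically zero.

By analytic continuation, neither of the overlapping intervals $(0,\pi)$ and $\{\theta:0<\kappa\theta+b<\pi\}$ can contain an endpoint of the other. They are therefore equal, so $\kappa=1$ and $b=0$. ∎

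**Proposition 5.** *Suppose that $J(x_0,y_0)\ne0$. Then one of the following holds.*

*(a) $G$ and $\tilde G$ are exponential on open half-lines containing $[t_0,\infty)$ and $[\tilde t_0,\infty)$ respectively.*

*(b) $G(t)=c/t$ near $t_0$, and $x\,u(x)<0$.*

This proposition is proved in Appendix B.

**Proof of Theorem 1.** Call a regular point *transversal* if the gradients of $q$ and $\tilde q\circ\mathbf T$ are linearly independent there.

*First case: $\mathbf x^*$ is a limit of transversal points.* At a transversal point $\mathbf x^0$, we have $J\ne0$ in some coordinate plane, and Proposition 5 applies.

Alternative (b) is impossible for $d=2$, since $T$ preserves signs. For $d\ge3$, it would give $g(t)=c/(t-q_{\min})$ near $q(\mathbf x^0)$, so all nearby points would be regular, with $J\neq0$. But $q_{\min}$ is a positive definite quadratic form in the frozen coordinates. In a nearby parallel plane with a different $q_{\min}$, neither alternative could hold.

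So (a) holds. Letting $\mathbf x^0\to\mathbf x^*$ shows that $g$ and $\tilde g$ are exponential on $(s,\infty)$ and $(\tilde s,\infty)$. Near $\mathbf x^0$, the change of variables formula gives
$$\lambda q(\mathbf x)=\tilde\lambda\,\tilde q(\mathbf T\mathbf x)-\sum_k\log T'(x_k)+\text{const}.\tag{6}$$
Hence $\lambda P_{ij}=\tilde\lambda\tilde P_{ij}T'(x_i)T'(x_j)$ for $i\ne j$.

Let $N$ be the set of indices $i$ with $P_{ij}\ne0$ for some $j\ne i$. This set is the same in both models, and $T$ is affine near $x_i^0$ for $i\in N$. Let $D$ be the diagonal matrix of these slopes. Then (6) gives $\lambda P_N=\tilde\lambda D\tilde P_ND$ for the blocks indexed by $N$. The inverses of $P_N$ and $\tilde P_N$ are correlation matrices, so they are equal. Thus $\Sigma=\tilde\Sigma$. Finally, $N\ne\{1,\dots,d\}$, since otherwise (6) would contradict transversality. This proves (ii).

*Second case: some neighbourhood of $\mathbf x^*$ has no transversal point.* Let $\mathbf x^0$ be a regular point of this neighbourhood with $g((q(\mathbf x^0),\infty))>0$. By Proposition 4, $\mathbf T\mathbf x=D\mathbf x+\mathbf b$ near $\mathbf x^0$, where $D$ is diagonal and positive.

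The polynomial $\tilde q(D\mathbf x+\mathbf b)$ is constant on an open piece of the ellipsoid $\{q=q(\mathbf x^0)\}$, hence on all of it. Comparing $\mathbf x$ with $-\mathbf x$ gives $\mathbf b=0$. Homogeneity then gives $D\tilde PD=a^2P$ for some $a>0$. Since $\Sigma$ and $\tilde\Sigma$ have unit diagonals, $D=aI_d$ and $\Sigma=\tilde\Sigma$.

Rescale $\tilde R$ for a moment so that $a=1$. On the ellipsoid, (4) says that
$$\int_{(q(\mathbf x^0),\infty)}(t-z)^{-1/2}(g-\tilde g)(dt)=0$$
for $z=q_j$ ranging over an interval. By Lemma A.1, $g=\tilde g$ on $(q(\mathbf x^0),\infty)$. Thus (i) holds at $\mathbf x^0$.

By Condition 1, there is a sequence of such points tending to $\mathbf x^*$. Let $a_n$ be their constants. If $\mathbf x^*\ne0$, then $a_n$ has a positive limit, by continuity of $\mathbf T$. If $\mathbf x^*=0$, we use that all $a_n$ are equal, by the observation following Theorem 1. The tail identity passes to the limit for all but countably many $r>\sqrt s$. It extends to all $r\ge\sqrt s$ by right-continuity. ∎

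**Proof of Corollary 2.** In (a), take $\mathbf p=\mathbf 1-\mathbf p$ to be the centre. Then $s=\tilde s=0$, and Condition 1 holds. Case (i) is the claim. In case (ii) both laws are Gaussian, and the claim follows as well.

In (b), we have $\Sigma=\tilde\Sigma$ because $\mathbb P(X_i>0,X_j>0)=1/4+\arcsin(\Sigma_{ij})/(2\pi)$. There is nothing more to prove if $R$ and $\tilde R$ are both constant. So assume that $R$ is not constant and, by (a), that $s:=\min S>0$. Apply Theorem 1 at every point of $\{q=s\}$.

If (i) holds at all these points, it holds with one constant $a$. Then $T(t)=at$ for $|t|\le\sqrt s$, which gives $\mathbb P(\tilde R<a\sqrt s)=0$. Together with the tail identity, this proves $\tilde R\overset d=aR$.

If (ii) holds at some point, then in both models the conditional law of the first coordinate is normal when the other coordinates are large. The odd increasing map $T$ sends a normal law to a normal law, so it is linear. ∎

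## 3. Limits of local identifiability

### 3.1. The bivariate case

For $d=2$, we can say exactly what an open set reveals.

**Proposition 6.** *Let $d=2$ and let $g$ be positive and continuous on $[0,\infty)$. If $\Sigma=I_2$, assume that $g$ is not exponential on any half-line. Let $\Omega\subset\mathbb R^2$ be open and nonempty, and set*
$$\mathcal O=\{(F(x_1),F(x_2)):\mathbf x\in\Omega\},\qquad r=\inf_\Omega\sqrt q,\qquad \Pi=\{|x_i|:\mathbf x\in\Omega,\ i=1,2\}.$$
*Then $\tilde C=C$ on $\mathcal O$ if and only if $\tilde\Sigma=\Sigma$ and, after rescaling $\tilde R$, $\tilde F=F$ on $\Pi\cup[r,\infty)$. Consequently, the restriction of $C$ to $\mathcal O$ determines $C$ if and only if $(0,r)\subset\overline\Pi$.*

**Proof of Proposition 6.** Necessity follows from Theorem 1(i), which holds with the same $a$ at every point.

Conversely, Abel inversion (Appendix A) gives $\tilde g=g$ on $(r^2,\infty)$. By convexity, one of the four open quadrants with vertex $\mathbf x\in\Omega$ lies in $\{q>q(\mathbf x)\}$. It has the same probability in both models. Since the margins also agree at $x_1$ and $x_2$, the copulas agree at the corresponding point.

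If $(0,r)\subset\overline\Pi$, then $\tilde F=F$ everywhere. Otherwise $\Pi$ misses a subinterval of $(0,r)$. Add to $f$ a small smooth even function with zero integral, supported where $|x|$ lies in that subinterval. By Appendix A, this gives a different generator with the same tail. Its copula agrees with $C$ on $\mathcal O$, and differs from $C$ by Corollary 2(b). ∎

### 3.2. The second neighbourhood in higher dimensions

**Proposition 7.** *Let $d\ge3$ and let $g$ be positive and continuous on $[0,\infty)$. There exist $\Sigma$, $\mathbf p$ and $\tilde g$ such that $\mathcal{ME}_d(\Sigma,g)$ and $\mathcal{ME}_d(\Sigma,\tilde g)$ agree near $\mathbf p$, but neither (i) nor (ii) holds.*

**Proof of Proposition 7.** Let $\mathbf Z$ be spherical with generator $g$, and let $\mathbf b=\mathbf e_1-\mathbf e_d$. Choose a simplex $\Delta\subset\mathbb R^{d-1}$ with no facet orthogonal to $\mathbf e_1$. Let $K$ be the cone spanned by $\mathbf e_d+\eta\Delta$, and let $\mathbf n_1,\dots,\mathbf n_d$ be its outer unit normals. Set $X_k=\mathbf n_k^\top\mathbf Z$ and $x_k^*=\mathbf n_k^\top\mathbf b$. Then $s=2$ and $\{\mathbf X\le\mathbf x^*\}=\{\mathbf Z\in\mathbf b+K\}$.

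As $\eta\to0$, each $(x_k^*)^2$ has a limit smaller than $1$. Fix $c<c'<1$ above these limits, and take $\eta$ small. For $\mathbf b'$ near $\mathbf b$, each ray of $\mathbf b'+K$ has an arclength parameter $r\ge-r_0$ such that
$$|\mathbf z|^2=h+r^2,\qquad c'<h<3/2,\qquad h+r_0^2>1.8,\qquad r_0>0.$$

Using the operators $I^\alpha$ of Appendix A, choose smooth functions in the following order.

- $\delta_1\ne0$ is supported in $(3,4)$ and orthogonal to the polynomials of degree at most $d$.
- $\delta_2$ is supported in $[0,1.8]$, and $I^{d+1/2}(\delta_1+2\delta_2)=0$ on $[0,3/2]$.
- $\delta_3$ is supported in $[0,c']$. With $\delta=\delta_1+\delta_2+\delta_3$, the function $x\mapsto I^{(d-1)/2}\delta(x^2)$ vanishes for $x^2\le c$ and has zero integral.

For small $\varepsilon>0$, $\tilde g=g+\varepsilon\delta$ is a generator, and $\tilde F=F$ near each $x_k^*$. In polar coordinates at $\mathbf b'$, the weight along a ray is $(r+r_0)^{d-1}$. It therefore suffices to show that
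$$\int_{-r_0}^\infty\delta(h+r^2)\,r^k\,dr=0,\qquad 0\le k<d.$$
The function $\delta_3$ does not contribute. For odd $k$, the contribution of $\delta_2$ vanishes by symmetry, and that of $\delta_1$ by orthogonality. For even $k$, the integral is a multiple of $I^{(k+1)/2}(\delta_1+2\delta_2)(h)$. This is zero, being up to sign a derivative of $I^{d+1/2}(\delta_1+2\delta_2)$.

So the copulas agree near $\mathbf p$. The generators agree beyond $4$ and differ on $(3,4)$, which excludes both (i) and (ii). ∎

### 3.3. The other features of Theorem 1

The modified margins below come from genuine generators, by Appendix A.

**Remark 1 (case (ii) occurs without (i)).** Let $d=2$, $\Sigma=\tilde\Sigma=I_2$, and let $g$ and $\Phi$ be the standard Gaussian generator and cdf. On $[0,\infty)$ set $1-\tilde F=\chi\,(1-\Phi)$. Here $\chi$ is smooth and close to $1$ in $C^2$. It equals $1$ near zero, $\kappa\ne1$ on $[0.9,1.1]$, and $\kappa^2$ beyond $1.2$. Then $\tilde g=\kappa^2g$ on $(1.44,\infty)$, which is not the tail of any rescaling of $g$. Yet, near $(1,1)$,
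$$\mathbb P(\tilde X_1>x,\tilde X_2>y)=(1-\tilde F(x))(1-\tilde F(y)).$$
So $\tilde C$ is the independence copula on an open set.

**Remark 2 (both parts of Condition 1 are needed).** Let $d=2$ and $\Sigma=I_2$. Whenever $R$ is bounded away from zero, $C(\mathbf p)=(p_1+p_2)/2-1/4$ near the centre. This gives no further information about $R$.

Next, let $g$ be a positive constant on $(0,0.8)$ plus an atom at $1$. For a correlation $\rho$ near zero and $(x,y)$ near $(1,1)/\sqrt2$,
$$\mathbb P(X_1>x,X_2>y)=\frac{\mathbb P(R=1)}{2\pi}\,(\arccos x+\arccos y-\arccos\rho)_+.$$
For small $\varepsilon$, modify $F$ where $x^2\in(0.4,0.6)$ so that $\tilde F(\cos(\theta+\varepsilon))=F(\cos\theta)$ for $\theta$ near $\pi/4$. The correlations $0$ and $-\sin2\varepsilon$ then give copulas that agree near a point of the support.

**Remark 3 (the copula cannot be replaced by its density).** Let $d$ be odd and let $g$ be positive and continuous. Add to $g$ a small smooth function supported in $(1,2)$, orthogonal to $t^{d/2-1}$ and to the polynomials of degree at most $(d-3)/2$. Near zero, $g$, $f$ and $F$ are unchanged. Hence so is the copula density near the centre.

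## 4. Conclusion

A meta-elliptical copula whose support contains the centre is determined by its values near that point, whatever the dimension, the correlation matrix and the radial law. At other points, Theorem 1 recovers the correlation matrix and, except possibly for Gaussian tails, the outer part of the generator.

These are uniqueness results. They rest on analytic continuation, and we have proved no stability estimate. The rate at which tails can be estimated from a small window of the copula remains to be found, and we expect it to be slow.

## Appendix A. A reminder about Abel integrals

The following lemma is a one-dimensional form of the unique continuation property of [6, 8].

**Lemma A.1.** *Let $\nu\neq0$ be a finite signed measure whose support has minimum $t_1$. The function $z\mapsto\int(t-z)^{-1/2}\nu(dt)$ is analytic on $(-\infty,t_1)$, and it has no meromorphic continuation to a neighbourhood of $t_1$.*

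**Proof of Lemma A.1.** The integral is holomorphic off $[t_1,\infty)$. It is $O((t_1-z)^{-1/2})$ as $z\uparrow t_1$, so a meromorphic continuation would be holomorphic at $t_1$. It would also be real on the real axis.

The boundary values from the upper half-plane exist in $L^1_{\rm loc}$, and their imaginary part is $\int_{t<z}(z-t)^{-1/2}\nu(dt)$. This would vanish almost everywhere near $t_1$. Convolving with $z_+^{-1/2}$ gives $\pi\,\nu([t_1,z])=0$ near $t_1$, which contradicts $t_1\in\operatorname{supp}\nu$. ∎

Set $I^\alpha h(z)=\Gamma(\alpha)^{-1}\int_z^\infty(t-z)^{\alpha-1}h(t)\,dt$, with the obvious extension to measures. By Fubini's theorem, $I^\alpha I^\beta=I^{\alpha+\beta}$. Integrating out $d-1$ coordinates gives the marginal density
$$f(x)=\pi^{(d-1)/2}I^{(d-1)/2}g(x^2).$$
A nonnegative $g$ is a generator exactly when this $f$ integrates to one. For $d=2$, applying $I^{1/2}$ once more gives $\sqrt\pi\,g((z,\infty))$. So $f$ on $(r,\infty)$ determines $g$ on $(r^2,\infty)$.

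On the smooth functions on $[0,\infty)$ that are supported in $[0,c]$, the operator $I^{1/2}$ is a bijection, with inverse $h\mapsto-I^{1/2}h'$. Adding $h(x^2)$ to $f(x)$, for such an $h$, therefore changes $g$ only on $[0,c]$. The change is uniformly small when $h$ is small in $C^{d-1}$. It preserves nonnegativity if $g$ is bounded away from zero on $(0,c]$.

## Appendix B. Proof of Proposition 5

The hypotheses are unchanged if we exchange the two coordinates, or the two models. We use both symmetries freely.

**Step 1: analyticity.** Differentiating the first equation of (5) in $y$ gives the equality of measures
$$\frac{G(Q)}{\sqrt{1-\rho^2}}\,dx\,dy=\frac{\tilde G(\tilde Q)}{\sqrt{1-\sigma^2}}\,u'v'\,dx\,dy.\tag{B.1}$$
Since $J\ne0$, we may use $(t,\tilde t)=(Q,\tilde Q)$ as coordinates. Then (B.1) reads $G(dt)\,d\tilde t=c\,u'v'\,dt\,\tilde G(d\tilde t)$. Integrating out either variable shows that $G$ and $\tilde G$ are positive $C^3$ functions near $t_0$ and $\tilde t_0$.

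Set $w=G'/G$, $\tilde w=\tilde G'/\tilde G$ and $W=w(Q)$. As in [4], we differentiate in each variable and eliminate one generator. This gives
$$WQ_x=\tilde w(\tilde Q)\tilde Q_uu'+\frac{u''}{u'},\qquad WQ_y=\tilde w(\tilde Q)\tilde Q_vv'+\frac{v''}{v'},\tag{B.2}$$
$$W=\frac1J\Big(\tilde Q_vv'\,\frac{u''}{u'}-\tilde Q_uu'\,\frac{v''}{v'}\Big).\tag{B.3}$$
Insert (B.3) into the identity $Q_yW_x=Q_xW_y$ and fix $y=y_0$. The coefficient of $u'''$ is $Q_y\tilde Q_vv'/(Ju')\ne0$. So $u$ solves a nonsingular analytic differential equation and is analytic. The same follows for $v$, and then for $w$ and $\tilde w$.

**Step 2: product measures.** Suppose that
$$\partial_y(WQ_x)=w'(Q)Q_xQ_y+w(Q)Q_{xy}$$
vanishes identically. By (B.1), the corresponding expression vanishes in the second model too. The product $Q_xQ_y$ is not constant on any arc of an ellipse $\{Q=t\}$. Hence $w$ is a constant $-\lambda$, with $\rho\lambda=0$. After rescaling each model,
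$$G(t)=\sqrt{1-\rho^2}\,e^{-\lambda t},\qquad \tilde G(t)=\sqrt{1-\sigma^2}\,e^{-\tilde\lambda t},\qquad \rho\lambda=\sigma\tilde\lambda=0,$$
near $t_0$ and $\tilde t_0$ respectively.

Let $t_1,\tilde t_1\le\infty$ be the right endpoints of the maximal intervals on which these formulas hold. Redefine $G$ and $\tilde G$ by the same formulas on $(-\infty,t_1)$ and $(-\infty,\tilde t_1)$. This does not affect (5).

With $E(x)=\int_0^xe^{-\lambda r^2}dr$, equation (B.1) gives
$$\tilde E(u)=\kappa E(x)+b_1,\qquad \tilde E(v)=E(y)/\kappa+b_2,\qquad\kappa>0.$$
Define an even function $\psi$ by
$$\psi(E(x))=\tfrac12e^{\lambda x^2}\int_{(x^2,\infty)}(t-x^2)^{-1/2}G(dt).\tag{B.4}$$
If $t_1=\infty$, then $\lambda>0$, because $G$ has a finite tail, and $\psi$ is constant.

If $t_1<\infty$, then $\psi$ is analytic on $(-\ell,\ell)$, where $\ell=E(\sqrt{t_1})$, and it is singular at $\pm\ell$. To see this, take $t_2>t_1$ and subtract $\sqrt{1-\rho^2}\int_z^{t_2}e^{-\lambda t}(t-z)^{-1/2}dt$ from the integral in (B.4), where $z=x^2$. The subtracted term is analytic for $z<t_2$, and Lemma A.1 applies to the difference.

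Let $\epsilon$ be the common sign of $Q_y$ and $\tilde Q_v$. The first integral in (5) equals $2E'(x)\{\psi(E(x))-\epsilon E(y)+\epsilon\rho E(x)\}$. With $\tau=E(x)$, the first equation of (5) becomes
$$\psi(\tau)+\epsilon\rho\tau=\kappa\big\{\tilde\psi(\kappa\tau+b_1)+\epsilon\sigma(\kappa\tau+b_1)-\epsilon b_2\big\}.\tag{B.5}$$
So $t_1$ and $\tilde t_1$ are both infinite or both finite. If they are infinite, (a) holds.

Suppose that they are finite. Comparing the singularities in (B.5) gives $b_1=0$ and $\tilde\ell=\kappa\ell$. The second equation of (5) likewise gives $b_2=0$ and $\tilde\ell=\ell/\kappa$. Hence $\kappa=1$. The odd and even parts of (B.5) then give $\rho=\sigma$ and $\psi=\tilde\psi$.

Finally, put $x=ir$ in (B.4) and let $r\to\infty$. The real-analytic function $\tau\mapsto\psi(i\tau)$, $\tau\ge0$, behaves as follows.

- If $\lambda>0$, it tends to $\frac12\sqrt{\pi/\lambda}$ as $\tau\to\infty$.
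- If $\lambda=0$, it is finite for every $\tau$ and tends to infinity as $\tau\to\infty$.
- If $\lambda<0$, it first becomes infinite at $\tau=\frac12\sqrt{\pi/|\lambda|}$.

So $\psi$ determines $\lambda$. Therefore $\lambda=\tilde\lambda$, $u=x$, $v=y$ and $\tilde Q=Q$, which contradicts $J\ne0$.

From now on we assume $\partial_y(WQ_x)\not\equiv0$. In particular, $w\not\equiv0$ and $\tilde w\not\equiv0$.

**Step 3: $w$ and $\tilde w$ are meromorphic on $\mathbb C$.** The argument follows the classical continuation of functions that have an addition theorem. Let $U$ be a small complex disc around $y_0$. By (B.3), there are linearly independent holomorphic functions $h_1,\dots,h_N$ on $U$ such that
$$W=\frac{\sum_k a_k(x)h_k(y)}{\sum_k c_k(x)h_k(y)}.\tag{B.6}$$
A meromorphic function on a bidisc has this form, with meromorphic $a_k$ and $c_k$, if and only if the Wronskian in $y$ of $h_1,\dots,h_N,h_1W,\dots,h_NW$ vanishes.

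Suppose that $W$ has been extended meromorphically to $D\times U$, where $D$ is a bounded disc centred at $x_0$. The Wronskian identity persists, and so does $Q_yW_x=Q_xW_y$. Let $x_1\in\partial D$, and choose $y_1\in U$ with $Q_y(x_1,y_1)\ne0$. Take small discs $D_1$ and $U_1$ around $x_1$ and $y_1$. Choose $x_2\in D\cap D_1$ such that $W(x_2,\cdot)$ is meromorphic on $U$.

The implicit function theorem gives a holomorphic map $\eta:D_1\times U_1\to U$ with $Q(x_2,\eta(x,y))=Q(x,y)$ and $\eta(x_2,y)=y$. Since $W$ is constant along the level curves of $Q$, the function $W(x_2,\eta(x,y))$ extends $W$ to $D_1\times U_1$. This extension satisfies the Wronskian identity. It therefore has the form (B.6), which extends it to $D_1\times U$.

By compactness of $\partial D$, the disc $D$ can be enlarged. So $W$ is meromorphic on $\mathbb C\times U$. For $y$ near $y_0$, the formula
$$w(t)=W\big(\rho y+\sqrt{(1-\rho^2)(t-y^2)},\,y\big)$$
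continues $w$ over $\mathbb C$, with $y^2$ as the only possible branch point. As $y$ may vary, there is no branch point. Thus $w$ is meromorphic on $\mathbb C$, and by symmetry so is $\tilde w$.

**Step 4: reduction to Möbius maps.** Set $n=2$ if $\rho=0$ and $n=1$ otherwise. Define $m$ in the same way from $\sigma$. We claim that $u^m$ is a meromorphic function of $x^n$ on $\mathbb C$.

The function $L=(WQ_y-v''/v')/v'$ is meromorphic on $\mathbb C\times U$, and (B.2) reads
$$L=\tilde w(\tilde Q)\tilde Q_v,\qquad WQ_x=\frac{u''}{u'}+u'L\,\frac{u-\sigma v}{v-\sigma u}.\tag{B.7}$$
If $\rho=0$, then $L$ is even in $x$ and $WQ_x$ is odd in $x$.

*Let $\sigma=0$.* Then $\partial_y(WQ_x)=uu'\,\partial_y(L/v)$, and the left side is not identically zero. So $uu'$ extends meromorphically to $\mathbb C$. By (B.7), so does $u''/u'$. The same then holds for
$$\frac{u'}u=\frac{(uu')'}{uu'}-\frac{u''}{u'}\qquad\text{and}\qquad u^2=\frac{uu'}{u'/u}.$$
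If $\rho=0$, the functions $uu'$, $u''/u'$ and $u'/u$ are odd, so $u^2$ is even.

*Let $\sigma\ne0$.* Consider the Wronskian in $y$ of $1$, $WQ_x$ and $L\,(\omega-\sigma v)/(v-\sigma\omega)$. It is rational in $\omega$, and it vanishes at $\omega=u(x)$ by (B.7). It is not identically zero. Indeed, for generic $x$ the first two functions are independent, while the third ranges over an infinite-dimensional space as $\omega$ varies.

Fixing a generic $y$, we find that $u$ is a root of a nonzero polynomial whose coefficients are meromorphic on $\mathbb C$. So $u$ continues analytically off a discrete set, with at most algebraic singularities.

Let $u_1$ and $u_2$ be two branches on a small disc. By (B.7),
$$\tilde w\Big(u_k^2+\frac{(v-\sigma u_k)^2}{1-\sigma^2}\Big)(v-\sigma u_k)$$
is the same meromorphic function of $v\in\mathbb C$ for $k=1,2$. It is odd about both $\sigma u_1$ and $\sigma u_2$, so it has the period $\omega_0=2\sigma(u_2-u_1)$. It vanishes at $\sigma u_1$ unless $u_1^2$ is a pole of $\tilde w$.

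If $u_1\not\equiv u_2$, then for generic $x$ the two numbers $z_k=u_1^2+k^2\omega_0^2/(1-\sigma^2)$, $k=1,2$, are zeros of $\tilde w$. So $3u_1^2=4z_1-z_2$ lies in a fixed countable set. This is impossible, because $u_1$ is not constant. Hence $u$ is single-valued, and therefore meromorphic on $\mathbb C$. If $\rho=0$, the same argument applies to $u(x)$ and $u(-x)$, and shows that $u$ is even.

This proves the claim. By symmetry, $x^n$ is a meromorphic function of $u^m$. An injective meromorphic function on $\mathbb C$ is a Möbius map. Hence
$$u^m=M_1(x^n),\qquad v^m=M_2(y^n)$$
for real Möbius maps $M_1$ and $M_2$.

**Step 5: the possible maps.** We use three facts.

- By (B.3), $u$ and $v$ are not both affine.
- If a branch of $u$ is holomorphic at $0$, then $u'(0)\ne0$. Indeed, (B.2) with a generic $y$ shows that $u''/u'$ is holomorphic at $0$.
- If a branch of $u$ is holomorphic at infinity, with value $u_\infty$, then
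$$\tilde w\big(\tilde Q(u_\infty,v)\big)\,\tilde Q_v(u_\infty,v)=\frac d{dv}\log\frac{dy}{dv}.\tag{B.8}$$

To prove (B.8), let $x\to\infty$ for a generic $y$. The first equation of (B.2) gives $W=O(x^{-2})$. So $WQ_y\to0$, and the second equation gives (B.8).

*The case $m=1$.* If $n=2$, the second fact forces $M_1(0)=M_2(0)=\infty$. For either value of $n$, we may thus assume $u=u_\infty+k/(x-x_1)^n$, with $x_1=0$ if $n=2$. The left side of (B.8) is not identically zero, so $v$ is not affine. Hence $v=v_\infty+l/(y-y_1)^n$, with $y_1=0$ if $n=2$.

The right side of (B.8) is then $-(1+1/n)/(v-v_\infty)$. The left side is odd about $\sigma u_\infty$, so $v_\infty=\sigma u_\infty$. Symmetrically, $u_\infty=\sigma v_\infty$. Therefore $u_\infty=v_\infty=0$ and $\tilde G(t)=\tilde c\,t^{-(1+1/n)/2}$.

If $n=1$, exchanging the models gives $x_1=y_1=0$ and $G(t)=c/t$. Since $u=k/x$ is increasing, $k<0$. This is (b).

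If $n=2$, then (B.1) gives
$$G(x^2+y^2)=c\,(l^2x^4-2\sigma kl\,x^2y^2+k^2y^4)^{-3/4}.$$
This is impossible, since a nondegenerate quadratic form in $(x^2,y^2)$ is not a function of $x^2+y^2$. By symmetry, the case $(m,n)=(2,1)$ is impossible too.

*The case $m=n=2$.* The second fact and its symmetric version show that $M_1(0)$ and $M_1^{-1}(0)$ lie in $\{0,\infty\}$. Moreover, $u^2$ increases with $x^2$, because $Q_x\tilde Q_u>0$. This excludes $M_1(z)=k/z$. Therefore
$$u^2=\frac{kx^2}{1+ax^2},\qquad v^2=\frac{ly^2}{1+by^2},\qquad k,l>0,$$
and we may assume $a\ne0$. Equation (B.8) becomes $2\tilde w(k/a+v^2)=3b/(l-bv^2)$. So $b\ne0$ and $\tilde G(t)=\tilde c\,|t-k/a-l/b|^{-3/2}$. By (B.1), $G(x^2+y^2)$ is proportional to
$$\big|(k/a)(1+by^2)+(l/b)(1+ax^2)\big|^{-3/2}.$$
This forces $k/a^2=l/b^2=:K>0$.

Set $\alpha=1/a$, $\beta=1/b$, $\tilde\alpha=-K/\alpha$ and $\tilde\beta=-K/\beta$. Set also $\gamma=\alpha+\beta$ and $\tilde\gamma=\tilde\alpha+\tilde\beta$. Near the base point,
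$$G(t)=c|\gamma+t|^{-3/2},\qquad \tilde G(t)=\tilde c|\tilde\gamma+t|^{-3/2},$$
$$(\alpha+x^2)(\tilde\alpha+u^2)=(\beta+y^2)(\tilde\beta+v^2)=-K,\qquad \tilde\gamma+\tilde Q=\frac{-K(\gamma+Q)}{(\alpha+x^2)(\beta+y^2)}.\tag{B.9}$$
Each of $\alpha+x^2$, $\beta+y^2$, $\tilde\alpha+u^2$ and $\tilde\beta+v^2$ has the sign of its constant term. This family contains the Cauchy example of the introduction. It solves (B.1), and it remains to show that it cannot solve (5).

**Step 6: exclusion of the Cauchy family.** Let $\epsilon$ now denote the sign of $\gamma+t_0$, and set
$$\Psi(z)=\frac{2c\epsilon}{\gamma+z}\sqrt{\frac{t_0-z}{|\gamma+t_0|}}+\int_{(t_0,\infty)}\frac{G(dt)}{\sqrt{t-z}}.$$
This function is meromorphic for $z<t_0$, with $-\gamma$ as its only possible pole. Define $\tilde\epsilon$ and $\tilde\Psi$ likewise. Direct integration shows that the first integral in (5) equals
$$\Psi(x^2)-\frac{2c\epsilon}{\gamma+x^2}\sqrt{\frac{y^2}{|\gamma+Q|}}.$$
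By (B.9), $v^2/|\tilde\gamma+\tilde Q|$ equals $y^2/|\gamma+Q|$ times a function of $x$ alone. For generic $x$, the ratio $y^2/|\gamma+Q|$ is not constant in $y$. So (5) implies
$$\Psi(x^2)=u'\,\tilde\Psi(u^2),\qquad \Psi(y^2)=v'\,\tilde\Psi(v^2).\tag{B.10}$$

Exchanging the models if necessary, assume $\alpha>0$. Write $z=x^2$ and $\zeta=u^2=-\tilde\alpha-K/(\alpha+z)$, so that $u'=\sqrt k\,(1+z/\alpha)^{-3/2}$. Continue the first identity of (B.10) to $z\downarrow-\alpha$. Then $\zeta\to-\infty$, and $u'$ grows like $|\zeta|^{3/2}$. Meanwhile $\Psi(z)$ stays bounded, because $\gamma\ne\alpha$. Consequently
$$0=\lim_{\zeta\to-\infty}|\zeta|^{1/2}\tilde\Psi(\zeta)=\tilde G((\tilde t_0,\infty))-2\tilde c\,\tilde\epsilon\,|\tilde\gamma+\tilde t_0|^{-1/2}.$$
Since $\tilde G$ is nonnegative, $\tilde\epsilon=1$. As $\tilde\alpha+u^2<0$, this forces $\tilde\beta+v^2>0$. Thus $\tilde\beta>0>\beta$, and $\epsilon=1$ by (B.9).

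We can now write
$$\Psi(z)=\frac{2c}{\gamma+z}+\int_{(t_0,\infty)}\frac{\nu(dt)}{\sqrt{t-z}},\qquad \nu(dt)=G(dt)-c(\gamma+t)^{-3/2}dt\ \text{ on }(t_0,\infty),$$
and similarly for $\tilde\Psi$. Let $t_1=\min\operatorname{supp}\nu$, with $t_1=\infty$ if $\nu=0$, and define $\tilde t_1$ likewise. By Lemma A.1, these are the first real points at which $\Psi$ and $\tilde\Psi$ cease to be meromorphic.

The map $x^2\mapsto u^2$ is an analytic diffeomorphism on $(-\alpha,\infty)$. So if $t_1$ is finite, (B.10) shows that $\tilde t_1$ is its image. The map $v^2\mapsto y^2$ is an analytic diffeomorphism on $(-\tilde\beta,\infty)$. So if $\tilde t_1$ is finite, $t_1$ is its image. Hence $t_1$ and $\tilde t_1$ are both finite or both infinite.

If they are finite, then
$$\tilde t_1=\frac{Kt_1}{\alpha(\alpha+t_1)}=\frac{Kt_1}{\beta(\beta+t_1)},$$
which gives $(\alpha-\beta)(\gamma+t_1)=0$. But both factors are positive.

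If they are infinite, then $\Psi$ and $\tilde\Psi$ are nonzero rational functions. By (B.10), $(1+z/\alpha)^{-3/2}$ would then be rational, which is false.

So the Cauchy family cannot occur, and only (a) and (b) remain. ∎
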